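\documentclass{siamltex}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{thm1}{Theorem}[section]
\newtheorem{remark}[thm1]{Remark}
\newtheorem{lemma1}[thm1]{Lemma}
\newtheorem{def1}[thm1]{Definition}
\newtheorem{notation}[thm1]{Notation}
\newtheorem{example}{Example}

\title{The number of equilibria in chemical reaction networks of given deficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The deficiency zero and deficiency one theorems identify mass action networks with at most one positive equilibrium on each stoichiometry class. We determine how many nondegenerate equilibria are possible in all remaining cases, in terms of the deficiency $\delta$, the number $\ell$ of linkage classes and the number $c$ of complexes. If $\ell=1$ and $\delta\geq 2$, the maximum has order exactly $c^\delta$, whatever the molecularity. For bimolecular networks it is $(c/\delta)^\delta$ up to an absolute constant in the base. If $\ell\geq 2$ and $\delta\geq 1$, the maximum is exponential in $c$, already for trimolecular networks. All lower bounds are attained by reversible networks and hold for linearly stable equilibria. In particular, reversible bimolecular networks with one linkage class and deficiency two can have arbitrarily many stable equilibria. The constructions use only linear algebra and calculus.
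\end{abstract}

\section{Introduction}

Two bodies of theory are commonly used to show that a {\bf chemical reaction network (CRN)} with mass action kinetics has at most one positive equilibrium on each stoichiometry class. One is the theory of injectivity, unified and developed by Banaji and Pantea \cite{banajipantea}. The other is deficiency theory \cite{hornjackson,feinberg87,feinberg95}, which works with a few integers: the number $c$ of complexes, the number $\ell$ of linkage classes, and the deficiency $\delta$. Neither gives a bound on the number of equilibria once its hypotheses fail. This leaves the question:
\begin{enumerate}
\item[Q1.] Given $\delta$ and $\ell$, how many positive equilibria can a CRN with $c$ complexes have on one stoichiometry class?
\end{enumerate}
Even weakly reversible networks can have a continuum of positive equilibria on a class \cite{boroscraciunyu}, so we count nondegenerate equilibria. In applications it is the stable equilibria which store information, so we also ask:
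\begin{enumerate}
\item[Q2.] How many of these equilibria can be linearly stable?
\end{enumerate}

We answer both questions, up to constants, for all $\delta$ and $\ell$. There are three regimes (Theorem~\ref{thmmain}).
\begin{enumerate}[align=left,leftmargin=*]
\item[(a)] If $\delta=0$ or $\delta=\ell=1$, there is at most one equilibrium. This is classical.
\item[(b)] If $\ell=1$ and $\delta\geq 2$, the maximum has order exactly $c^\delta$. For bimolecular networks with $c\geq 20\delta$ it lies between $(c/20\delta)^\delta$ and $(2\mathrm{e}c/\delta)^\delta$.
\item[(c)] If $\ell\geq 2$ and $\delta\geq 1$, the maximum is exponential in $c$, for any fixed bound $d\geq 3$ on the molecularity.
\end{enumerate}
In each regime the same growth holds for stable equilibria of reversible networks. We also obtain a sharp extension of the deficiency one theorem to independent linkage classes of arbitrary deficiency (Theorem~\ref{thmupper} and Remark~\ref{remproduct}).

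The upper bounds are short applications of theorems of Kushnirenko \cite{kushnirenko} and Bihan and Sottile \cite{bihansottile}. Bounds of this kind, and the Gale duality behind them, have been applied to CRNs by Feliu and Helmer \cite{feliuhelmer} and Banaji and Feliu \cite{banajifeliu}. The new content of this paper is in the lower bounds. For unrestricted polynomial systems, the order of the Bihan--Sottile bound is known to be attained \cite{BRS}, and better constructions were found recently by Bihan \cite{bihan} and Wang and Wang \cite{wangwang}. These results do not answer (Q1), because the equations of a CRN with one linkage class are constrained. At $\delta=1$ the constraint lowers the maximum from order $c$ to $1$. For larger $\delta$ it forces the equilibria into strictly convex position (Lemma~\ref{lemconvex}), which rules out the grids of solutions produced by product constructions. One might therefore expect a factor of $c$ to be saved for every $\delta$. We show that it is saved only at $\delta=1$. Unlimited multistability is known for multisite phosphorylation \cite{wangsontag,FRW}, but there the deficiency grows with the number of equilibria.

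Section~\ref{secback} collects definitions and the known results we need. Section~\ref{seclog} constructs, without reference to chemistry, a system of equations with many solutions in convex position. Section~\ref{secCRN} proves the results on CRNs, Section~\ref{secex} gives examples, and Section~\ref{secconc} lists what remains open. Two matrix lemmas are proved in Appendix~\ref{appmat}.

\section{Background material}
\label{secback}

\subsection{Notation and basic definitions}

\begin{notation}
We write $\mathbb{R}^n_{\gg 0}$ for the positive orthant, $\mathbf{1}$ for a vector of ones, $e_j$ for the $j$th unit vector and $M^t$ for the transpose of $M$. The entrywise product is $\circ$, and logarithms and quotients of vectors are taken entrywise. For $y\in\mathbb{R}^n$, $x^y=\prod_i x_i^{y_i}$.
\end{notation}

\begin{def1}[CRN, linkage classes, deficiency, molecularity]
A CRN on $n$ species is a digraph without loops or isolated vertices, whose vertices are distinct {\em complexes} $y_1,\ldots,y_c\in\mathbb{Z}^n_{\geq 0}$ and whose arcs are {\em reactions}. Its $\ell$ connected components are its {\em linkage classes}. It is {\em reversible} if the reverse of each reaction is a reaction. The {\em stoichiometric subspace} $S$ is spanned by the vectors $y_b-y_a$ for reactions $a\to b$. The {\em rank} is $r=\dim S$ and the {\em deficiency} is $\delta=c-\ell-r$. The {\em molecularity} is the largest coordinate sum of a complex. A CRN is {\em bimolecular} (resp., {\em trimolecular}) if this is at most $2$ (resp., $3$). The zero complex is written $\emptyset$.
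\end{def1}

\begin{def1}[Mass action kinetics, nondegenerate and stable equilibria]
Given rate constants $\kappa_{ab}>0$, the mass action system is
\begin{equation}
\label{eqMA}
\dot x=f(x)=\sum_{a\to b}\kappa_{ab}\,x^{y_a}(y_b-y_a)=YA\psi(x).
\end{equation}
Here $Y$ has columns $y_a$, $\psi_a(x)=x^{y_a}$, and $A$ is the $c\times c$ matrix with off-diagonal entries $A_{ba}=\kappa_{ab}$ and zero column sums. A {\em positive stoichiometry class} is a nonempty set $(x_0+S)\cap\mathbb{R}^n_{\gg0}$. A positive equilibrium $x$ is {\em nondegenerate} if $Df(x)|_S\colon S\to S$ is nonsingular, and {\em stable} if all eigenvalues of this map have negative real part.
\end{def1}

\begin{remark}[Persistence of nondegenerate solutions]
\label{rempersist}
A solution of $k$ equations in $k$ unknowns is nondegenerate if the Jacobian matrix there is nonsingular. We repeatedly use the following consequence of the inverse function theorem. Finitely many nondegenerate solutions survive, remain nondegenerate, and move arbitrarily little, under any perturbation which is sufficiently $C^1$-small near them.
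\end{remark}

\subsection{Known results}

\begin{lemma1}[Facts about CRNs \cite{hornjackson,feinberghorn,feinberg87,feinberg95}]
\label{lemknown}
\begin{enumerate}[align=left,leftmargin=*]
\item If the columns of $B$ form a basis of $S$, then $x\mapsto B^t\ln x$ maps each positive stoichiometry class diffeomorphically onto $\mathbb{R}^r$.
\item The dimension of $\ker A$ is the number of terminal strongly connected components of the CRN. Vectors in $\ker A$ vanish outside these components.
\item Suppose that $\delta=0$, or that $\delta=\ell=1$ and there is one terminal strongly connected component. Then each positive stoichiometry class contains at most one equilibrium.
\end{enumerate}
\end{lemma1}

\begin{lemma1}[Bounds for polynomial systems]
\label{lembounds}
Consider $r$ real Laurent polynomials in $r$ variables, with all exponents in a set $\mathcal{A}\subseteq\mathbb{Z}^r$ of $r+k+1$ points. The number of their nondegenerate common zeros in $\mathbb{R}^r_{\gg 0}$ is
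\begin{enumerate}[align=left,leftmargin=*]
\item at most $r!\,\mathrm{vol}(\mathrm{conv}\,\mathcal{A})$ \cite{kushnirenko};
\item at most $\frac{\mathrm{e}^2+3}{4}\,2^{\binom{k}{2}}r^k$, if $k\geq 2$ \cite{bihansottile}.
\end{enumerate}
\end{lemma1}

For $r=1$ the second bound follows from Descartes' rule of signs. For $r\geq2$, Wang and Wang \cite{wangwang} have lowered the factor $(\mathrm{e}^2+3)/4$ to $3/2$.

\section{A system of logarithmic equations with many solutions}
\label{seclog}

Throughout this section $\delta\geq 2$ is an integer, $N\geq 2$ is even, and $m=(2\delta-1)N$.

\begin{def1}[Standard list]
\label{deflist}
A {\em standard list} consists of affine functions
\[
q_i(\xi)=\xi_1+b_i\xi_{j(i)}+a_i,\qquad 0<b_i<1,\quad j(i)\in\{2,\ldots,\delta\}\qquad(i=1,\ldots,m)
\]
on $\mathbb{R}^\delta$, together with signs $\beta_i$, subject to two conditions. For $i\leq N$, $j(i)=2$ and $\beta_i=0$. For each $j\geq 2$, the indices $i>N$ with $j(i)=j$ consist of $N$ indices with $\beta_i=1$, followed by $N$ with $\beta_i=-1$. On the set where all $q_i>0$, define $G=(G_1,\ldots,G_\delta)$ by
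\[
G_1=\sum_{i=1}^m\ln q_i,\qquad G_j=\sum_{j(i)=j}\beta_i\ln q_i\quad(j\geq 2).
\]
\end{def1}

The next definition is needed only for stability.

\begin{def1}[Good points]
\label{defgood}
For $1\leq k\leq m$, let $Z_k(\xi)$ be the following $\delta\times\delta$ matrix. Its first row is $\sum_{i\leq k}\nabla q_i^t/q_i$. For $j\geq 2$ its $j$th row is
\[
\sum_{i\leq k,\ j(i)=j}\beta_i\nabla q_i^t/q_i
\]
if some $\beta_i$ in this sum is nonzero, and is $e_j^t$ otherwise. Thus $Z_m=DG$. A point $\xi$ is {\em good} if $\det Z_k(\xi)>0$ for every $k$.
\end{def1}

Since $G_1$ is concave, all solutions of $G=\gamma$ lie on a convex hypersurface. For $\delta=2$, we make this hypersurface follow a polygon with $N$ sides, and make the curve $G_2=\gamma_2$ cross every side $N$ times.

\begin{thm}
\label{thmlog}
There exist a standard list and $\gamma\in\mathbb{R}^\delta$ such that $G(\xi)=\gamma$ has at least $N^\delta$ nondegenerate solutions, of which at least $N(N/2)^{\delta-1}$ are good.
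\end{thm}

\begin{proof}
It suffices to arrange $b_i>0$. Rescaling $\xi_2,\ldots,\xi_\delta$ by a positive factor then gives $b_i<1$, and does not change the sign of any $\det Z_k$.

Write $v=\xi_1$ and $u=\xi_2$. Identify the region $v>u^2$ with the open upper half-plane via $z=u+\mathrm{i}\sqrt{v-u^2}$. For real $\alpha,\alpha'$,
\begin{equation}
\label{eqforms}
\mathrm{Re}\,\big((z+\alpha)(\bar z+\alpha')\big)=v+(\alpha+\alpha')u+\alpha\alpha'.
\end{equation}

{\bf Step 1: the sides.} Choose $\lambda>1$ so large that
\[
\phi_*=\arcsin\frac{\lambda-1}{\lambda+1}>\frac{\pi}{2}-\frac{\pi}{2N}.
\]
For $l=1,\ldots,N$, let $q_l$ be (\ref{eqforms}) with $\alpha=\lambda^{l-1}$ and $\alpha'=\lambda^l$. In the upper half-plane, $q_l$ vanishes on the open semicircle $C_l$ with diameter $[-\lambda^l,-\lambda^{l-1}]$, and is positive outside it. Hence $q_{l'}>0$ on $C_l$ for $l'\neq l$, $l'\leq N$. In the $(u,v)$-plane $C_l$ is a line segment, with coordinate $u$.

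Along $C_l$ the angle $\phi=\pi-\arg z$ rises from $0$ to $\phi_*$ and falls back to $0$, with nonzero derivative except at its maximum. As $N$ is even, $\mathrm{Re}\,z^N=|z|^N\cos N\phi$. The $N/2$ zeros of $\cos N\phi$ in $(0,\pi/2)$ are all below $\phi_*$. So $\mathrm{Re}\,z^N$ has exactly $N$ zeros on each $C_l$, and they are simple. At $N/2$ of them its derivative with respect to $u$ along $C_l$ is positive.

{\bf Step 2: the function $G_2$.} Let $Q(z)=\prod_{h=1}^N(1+z/(h\Lambda))$. As $\Lambda\to\infty$, $Q\to 1$ in $C^1$ on compact sets. Fix $\Lambda>\lambda^N$ so large that $\mathrm{Re}\,(z^N/Q)$ has a simple zero on $C_l$ near each zero found in Step 1, with the same sign of derivative. Let $P=Q+\eta z^N$. For small $\eta>0$, $P$ has $N$ simple real roots, all less than $-\lambda^N$. Moreover
\[
\frac{1}{2\eta}\ln\frac{|P|^2}{|Q|^2}\longrightarrow\mathrm{Re}\,\frac{z^N}{Q}\qquad(\eta\to0)
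\]
in $C^1$ near these zeros. Fix $\eta$ so small that the zeros persist.

For each root $-s$ of $P$, add to the list the function $|z+s|^2=v+2su+s^2$, with $j(i)=2$ and $\beta_i=1$. Do the same for each root of $Q$, with $\beta_i=-1$. These functions are positive on the upper half-plane, and $G_2-\gamma_2=\ln(|P|^2/|Q|^2)$ for a suitable $\gamma_2$. Since $s>\lambda^N$,
\begin{equation}
\label{eqslopes}
b_i>b_l\qquad\mbox{whenever } l\leq N<i \mbox{ and } j(i)=2.
\end{equation}

{\bf Step 3: the functions $G_j$, $j\geq 3$.} Let
\[
\tilde Q(\rho)=\prod_{h=1}^N(\rho+h),\qquad \tilde P(\rho)=\tilde Q(\rho)+\tilde\eta\prod_{h=1}^N(\rho-h),
\]
with $\tilde\eta>0$ so small that $\tilde P$ has $N$ simple negative roots. Then $\ln(\tilde P/\tilde Q)$ has simple zeros at $\rho=1,\ldots,N$, and its derivative is positive at $N/2$ of them.

For each $j\geq 3$ and each root $-s$ of $\tilde P$, add to the list the function $v+1+\xi_j/s$, with $j(i)=j$ and $\beta_i=1$. Do the same for each root of $\tilde Q$, with $\beta_i=-1$. With $\rho=\xi_j/(v+1)$, this function equals $(v+1)(\rho+s)/s$. Hence $G_j-\gamma_j=\ln(\tilde P(\rho)/\tilde Q(\rho))$ for a suitable $\gamma_j$. The list is now complete.

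{\bf Step 4: the equation $G_1=\gamma_1$.} For each $l\leq N$, Steps 2 and 3 give $N^{\delta-1}$ solutions of
\begin{equation}
\label{eqlimit}
q_l=0,\qquad G_j=\gamma_j\quad(j\geq 2)
\end{equation}
at which $q_i>0$ for all $i\neq l$. They are nondegenerate, as the Jacobian matrix is block triangular with nonsingular diagonal blocks. Replace the first equation by
\[
q_l=\mathrm{e}^{\gamma_1}\prod_{i\neq l}q_i^{-1}.
\]
As $\gamma_1\to-\infty$, this is a $C^1$-small perturbation near each solution. The perturbed solutions have $q_l>0$ and satisfy $G=\gamma$. At these solutions the gradient of the perturbed equation is $q_l\nabla G_1$. So for very negative $\gamma_1$, $G=\gamma$ has $N^\delta$ nondegenerate solutions.

{\bf Step 5: good solutions.} Consider a solution of (\ref{eqlimit}) at which the numbers
\[
\sigma_2=\sum_{i>N,\ j(i)=2}\beta_i\frac{b_i-b_l}{q_i},\qquad
\sigma_j=\sum_{j(i)=j}\beta_i\frac{b_i}{q_i}\quad(j\geq3)
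\]
are all positive. Here $\sigma_2$ is the derivative of $G_2$ along $C_l$ with respect to $u$, and $\sigma_j=\partial G_j/\partial\xi_j$. So there are $N(N/2)^{\delta-1}$ such solutions in all. By (\ref{eqslopes}), each term of each $\sigma_j$ has the sign of $\beta_i$. The positive terms come first and the total is positive, so every nonempty initial partial sum of $\sigma_j$ is positive.

We claim that the corresponding solution of $G=\gamma$ is good when $\gamma_1$ is very negative. For $k\leq N$, $Z_k$ is upper triangular with positive diagonal. For $k>N$, multiply the first row of $Z_k$ by $q_l>0$. As $\gamma_1\to-\infty$, this row tends to $(1,b_l,0,\ldots,0)$, and the other rows converge too. The limiting matrix is block lower triangular. Its determinant is the product, over $j\geq2$, of the part of $\sigma_j$ with $i\leq k$, where an empty sum is replaced by $1$. This product is positive.
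\hfill
\end{proof}

\section{Counting equilibria of CRNs}
\label{secCRN}

\subsection{Upper bounds}

Each linkage class is a CRN in its own right, with, say, $c_i$ complexes, stoichiometric subspace $S_i$, rank $r_i$ and deficiency $\delta_i$. The linkage classes are {\em independent} if $\delta=\sum_i\delta_i$, that is, if $S=\bigoplus_iS_i$. This is automatic when $\ell=1$.

\begin{thm}
\label{thmupper}
Consider a mass action CRN with independent linkage classes, and fix its rate constants. Every positive stoichiometry class contains the same number $\prod_i\nu_i$ of nondegenerate equilibria, where $\nu_i$ is the corresponding number for the $i$th linkage class. Moreover:
\begin{enumerate}[align=left,leftmargin=*]
\item[(i)] if $\delta_i\leq1$, then $\nu_i\leq 1$;
\item[(ii)] if $\delta_i\geq2$, then $\nu_i\leq\frac{\mathrm{e}^2+3}{4}\,2^{\binom{\delta_i}{2}}(c_i-\delta_i-1)^{\delta_i}$;
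\item[(iii)] if the $i$th linkage class is bimolecular, then $\nu_i\leq 2^{\delta_i}\binom{c_i}{\delta_i}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let the columns of $B_i$ be a basis of the lattice generated by differences of complexes in the $i$th linkage class. Let $y^{(i)}$ be one of these complexes, and define $z_i\in\mathbb{R}^{r_i}_{\gg0}$ by $\ln z_i=B_i^t\ln x$. Then
\[
f(x)=\sum_i x^{y^{(i)}}B_i\,g_i(z_i),
\]
where $g_i$ is a vector of $r_i$ Laurent polynomials. Its exponents lie in the set $\mathcal{A}_i$ of the $c_i=r_i+\delta_i+1$ vectors $y_a-y^{(i)}$, written in the basis $B_i$. By independence and Lemma~\ref{lemknown}(1), $(z_1,\ldots,z_\ell)$ is a global coordinate system on each positive stoichiometry class. A point is a nondegenerate equilibrium exactly when each $z_i$ is a nondegenerate zero of $g_i$. This gives the product formula, and (ii) follows from Lemma~\ref{lembounds}(2). For the rest, assume $\ell=1$ and drop the index $i$.

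(i) By Lemma~\ref{lemknown}(3), we need only show that if $\delta=1$ and there is a nondegenerate equilibrium $x$, then there is only one terminal component. Nondegeneracy gives $\mathrm{rank}\,YA=r$, so $\dim\ker YA=c-r=2$. Suppose there were two or more terminal components. Then $\ker A=\ker YA$ by Lemma~\ref{lemknown}(2). This space contains the positive vector $\psi(x)$, so every complex would lie in a terminal component. This is impossible in a connected digraph with two terminal components.

(iii) Triangulate $\mathrm{conv}\,\mathcal{A}$ with vertices in $\mathcal{A}$. Each $r$-simplex omits $\delta$ points, so there are at most $\binom{c}{\delta}$ of them. By Lemma~\ref{lembounds}(1), it suffices to show that each has normalised volume at most $2^\delta$.

Add to each complex a coordinate which brings its coordinate sum to $2$. Complexes then become vectors $e_p+e_q$, which we regard as edges $pq$ of a graph, with loops allowed. Let $H$ be the subgraph formed by the vertices of the simplex. The normalised volume is the index of the lattice $\mathbb{Z}H$ in the lattice spanned by all the edges. The quotient is generated by the $\delta$ omitted edges, so it is enough to show that $2(e_p+e_q)\in\mathbb{Z}H$ for each omitted edge $pq$.

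Suppose the component of $H$ containing $p$ is bipartite. The linear functional equal to $1$ and $-1$ on its two sides, and to $0$ elsewhere, vanishes on $H$. It therefore vanishes on $e_p+e_q$, which lies in the linear span of $H$. So $p$ and $q$ are joined in $H$ by a path of odd length, whose alternating sum is $e_p+e_q$. The same applies with $p$ and $q$ exchanged. In the remaining case, $H$ contains odd closed walks through $p$ and through $q$. Their alternating sums are $2e_p$ and $2e_q$.
\hfill
\end{proof}

The next lemma is not needed for the bounds, but it explains the form of the construction in Section~\ref{seclog}.

\begin{lemma1}[Equilibria are in strictly convex position]
\label{lemconvex}
Let $x^0,x^1,\ldots,x^k$ be distinct equilibria on one positive stoichiometry class of a mass action CRN. Then $\psi(x^0)$ is not a positive linear combination of $\psi(x^1),\ldots,\psi(x^k)$.
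\end{lemma1}

\begin{proof}
Let $\mathcal{E}(\psi)=\sum_{a\to b}\kappa_{ab}\psi_a\ln(\psi_a/\psi_b)$. Then $\mathcal{E}(\psi(x))=-(\ln x)^tf(x)$, which vanishes at equilibria. If $\psi(x^0)=\sum_{i\geq1}\mu_i\psi(x^i)$ with all $\mu_i>0$, the log-sum inequality gives
\[
0=\mathcal{E}(\psi(x^0))\leq\sum_{i\geq1}\mu_i\,\mathcal{E}(\psi(x^i))=0.
\]
Equality forces $\psi_a(x^i)/\psi_b(x^i)$ to be independent of $i$ for every reaction $a\to b$. So $\ln x^1-\ln x^0\perp S$, and $x^1=x^0$ by Lemma~\ref{lemknown}(1), a contradiction.
\hfill
\end{proof}

\begin{remark}[Related results]
The pairing of $f(x)$ with $\ln x$ goes back to Horn and Jackson \cite{hornjackson}. If $\ell=1$ and some equilibrium is nondegenerate, the vectors $\psi(x)$ at equilibria lie in the $(\delta+1)$-dimensional space $\ker YA$. Up to scaling, they thus form a strictly convex configuration in dimension $\delta$. In particular, no three are collinear.
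\end{remark}

\subsection{Bimolecular CRNs from resistor trees}

\begin{def1}[Weighted tree]
\label{deftree}
A {\em weighted tree} is a tree with a root $o$, a {\em resistance} $R_{ab}>0$ on each edge, and a {\em weight} $\omega_a\in\{\pm e_1,\ldots,\pm e_\delta\}$ at each vertex $a\neq o$. Vertices of weight $\pm e_j$ have {\em colour} $j$. We require that, for each $j$, the weights $e_j$ and $-e_j$ occur the same number $h_j\geq2$ of times.

Let $\Omega$ have rows $\omega_a^t$. Let $L$ be the Laplacian matrix with conductances $1/R_{ab}$, with the row and column of $o$ deleted. For $\tau\in\mathbb{R}^\delta$ define the {\em potentials} $p(\tau)$, and where $p(\tau)\gg0$ define the map $F$, by
\[
p(\tau)=\mathbf{1}+L^{-1}\Omega\tau,\qquad F(\tau)=\Omega^t\ln p(\tau).
\]
\end{def1}

\begin{remark}[Electrical interpretation]
\label{remelec}
The vector $p(\tau)$ gives the potentials when the root is held at potential $1$ and current $\omega_a^t\tau$ is injected at each vertex $a$. Thus, on crossing an edge away from the root, the potential increases by the resistance of the edge times the total current injected beyond it. For any set $T$ of non-root vertices, the principal submatrix $L_T$ is positive definite. Its inverse is nonnegative, and is block diagonal over the components of the forest induced on $T$. Each entry of $L_T^{-1}$ is at most the sum of all the resistances.
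\end{remark}

\begin{def1}[The CRN of a weighted tree]
\label{deftreeCRN}
List the vertices of colour $j$ as $a_{j,1},\ldots,a_{j,2h_j}$, with alternating signs. Introduce species $\mathsf{X}_{j,1},\ldots,\mathsf{X}_{j,2h_j-1}$, and assign to these vertices, in order, the complexes
\[
\mathsf{X}_{j,1},\quad \mathsf{X}_{j,1}+\mathsf{X}_{j,2},\quad\ldots,\quad \mathsf{X}_{j,2h_j-2}+\mathsf{X}_{j,2h_j-1},\quad \mathsf{X}_{j,2h_j-1}.
\]
Assign $\emptyset$ to the root, and make each edge a reversible reaction. A nonempty set $U$ of species is {\em initial} if it has the form $\{\mathsf{X}_{j,k}\colon k\leq k_j\}$. In this case $T(U)$ denotes the set of vertices whose complexes involve a species of $U$.
\end{def1}

\begin{lemma1}
\label{lemtree}
The CRN of a weighted tree is reversible and bimolecular, with $\ell=1$, deficiency $\delta$, and $S=\mathbb{R}^n$. For each $\gamma\in\mathbb{R}^\delta$ there are rate constants with the following properties.
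\begin{enumerate}[align=left,leftmargin=*]
\item Positive equilibria $x$ are in bijection with solutions $\tau$ of $F(\tau)=\gamma$.
\item Let $U$ be initial and $T=T(U)$. At an equilibrium, the principal minor of $-Df(x)$ indexed by $U$ has the sign of $\det Z^T$, where
\[
Z^T=\Omega_T^t\,\mathrm{diag}(p_T(\tau))^{-1}L_T^{-1}\,\Omega_T
\]
and $\Omega_T$ consists of the rows of $\Omega$ in $T$, with zero columns deleted.
\item The equilibrium $x$ is nondegenerate if and only if $DF(\tau)$ is nonsingular.
\end{enumerate}
\end{lemma1}

\begin{proof}
Let $Y'$ be $Y$ without the zero column of the root. Each species occurs in exactly two complexes, which are consecutive in their colour. So $Y'$ has full row rank $n=c-1-\delta$, and $\ker Y'=\mathrm{im}\,\Omega$. The tree is connected and contains $\emptyset$, so $S=\mathrm{im}\,Y'=\mathbb{R}^n$ and the deficiency is $\delta$.

(1) Choose $\sigma\gg0$, indexed by the non-root vertices, with $\Omega^t\ln\sigma=-\gamma$. Set $\sigma_o=1$ and $\kappa_{ab}=1/(R_{ab}\sigma_a)$. With $p_a=x^{y_a}/\sigma_a$, (\ref{eqMA}) becomes
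\[
\dot x=-Y'L(p-\mathbf{1}).
\]
This vanishes if and only if $p=p(\tau)$ for some $\tau$, which is then unique. Conversely, $\sigma\circ p(\tau)\gg 0$ is the vector of monomials of some $x\gg0$, necessarily unique, if and only if $\Omega^t\ln(\sigma\circ p(\tau))=0$. This says that $F(\tau)=\gamma$.

(2) We have $-Df(x)=Y'L\,\mathrm{diag}(p)\,Y'^t\,\mathrm{diag}(x)^{-1}$. The rows of $Y'$ indexed by $U$ vanish outside $T$. Let $W$ be their restriction to $T$. Then $W$ has full row rank, and the columns of $\Omega_T$ are a basis of $\ker W$. The minor in question has the sign of $\det(WKW^t)$, where $K=L_T\,\mathrm{diag}(p_T)$. As $\det K>0$, the claim follows from Lemma~\ref{lemjacobi}.

(3) If $U$ is the set of all species, then $Z^T=DF(\tau)$.
\hfill
\end{proof}

\subsection{One linkage class: the bound is attained}

\begin{thm}
\label{thmlower}
Let $\delta\geq2$ and let $N\geq2$ be even. There is a reversible bimolecular CRN with one linkage class, deficiency $\delta$ and $(10\delta-4)N+1$ complexes which, for some rate constants, has at least $N^\delta$ nondegenerate positive equilibria on one stoichiometry class. At least $N(N/2)^{\delta-1}$ of them are stable.
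\end{thm}

\begin{proof}
Take the standard list of Theorem~\ref{thmlog}, and let $\varepsilon>0$ be small.

{\bf Step 1: the tree.} For each $i=1,\ldots,m$, with $j=j(i)$, attach to the root a path
\[
o\;-\;g_i\;-\;g_i'\;-\;s_i\;-\;t_i,
\]
omitting $t_i$ if $\beta_i=0$. Put $\theta_i=-\beta_i$ if $\beta_i\neq0$, and $\theta_i=1$ otherwise. Give $g_i$ and $g_i'$ weight $\theta_ie_j$, give $s_i$ weight $-e_1$, and give $t_i$ weight $\beta_ie_j$. The total weights beyond the first three edges are
\[
-e_1+(\beta_i+2\theta_i)e_j,\qquad -e_1+(\beta_i+\theta_i)e_j,\qquad -e_1+\beta_ie_j.
\]
The three coefficients of $e_j$ form the set $\{-1,0,1\}$ or $\{0,1,2\}$. So $b_i\in(0,1)$ is their average with respect to some $R_1,R_2,R_3>0$ with $R_1+R_2+R_3=1$. Give the three edges resistances $(1-\varepsilon a_i)R_1$, $(1-\varepsilon a_i)R_2$ and $(1-\varepsilon a_i)R_3$. Give the edge $s_it_i$ resistance $\sqrt\varepsilon$.

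Finally, attach to the root, by edges of resistance $1$, $m$ leaves of weight $e_1$ and $2N$ leaves of weight $-e_2$. Each sign now occurs $m$ times in colour $1$, $5N$ times in colour $2$, and $3N$ times in every other colour. So this is a weighted tree, with $1+2m+10N+6N(\delta-2)=(10\delta-4)N+1$ vertices.

{\bf Step 2: the equilibria.} By Remark~\ref{remelec},
\begin{equation}
\label{eqpot}
p_{s_i}=1-(1-\varepsilon a_i)(\tau_1-b_i\tau_{j(i)}),\qquad p_{t_i}=p_{s_i}+\sqrt\varepsilon\,\beta_i\tau_{j(i)}.
\end{equation}
Substitute $\tau_1=1-\varepsilon\xi_1$ and $\tau_j=\varepsilon\xi_j$ for $j\geq2$. As $\varepsilon\to0$, the following hold in $C^1$ on compact sets of $\xi$. Both $p_{s_i}/\varepsilon$ and $p_{t_i}/\varepsilon$ tend to $q_i$. All other potentials tend to positive constants: $R_2+R_3$ at $g_i$, $R_3$ at $g_i'$, and $2$ or $1$ at the leaves attached to the root. Hence, after subtracting a constant vector which depends on $\varepsilon$,
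\[
F\longrightarrow(-G_1,G_2,\ldots,G_\delta)
\]
in $C^1$ on compact subsets of the domain of $G$. By Theorem~\ref{thmlog}, for small $\varepsilon$ the map $F$ takes some value at $N^\delta$ points where $DF$ is nonsingular. Lemma~\ref{lemtree} turns these into $N^\delta$ nondegenerate equilibria.

{\bf Step 3: leading principal minors.} In Definition~\ref{deftreeCRN}, list the vertices of colour $1$ as leaf, $s_1$, leaf, $s_2$, and so on. List the other colours in any alternating order. Order the species by colour, with colour $1$ last, and by second index within each colour. Every leading set $U$ of species is then initial. Consider an equilibrium arising from a good solution $\xi$. We claim that, for small $\varepsilon$, $\det Z^T>0$ for every such $T=T(U)$.

Suppose first that $T$ has no vertex of colour $1$. Each component of the forest induced on $T$ is then a single vertex or a pair $\{g_i,g_i'\}$, so all its vertices have the same weight. By Remark~\ref{remelec}, $Z^T$ is diagonal with positive diagonal entries.

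Otherwise $T$ consists of all vertices of colours $2,\ldots,\delta$, some leaves of colour $1$, and $s_1,\ldots,s_k$ for some $k\geq1$. Let $\pi_a^t$ be the row of $L_T^{-1}\Omega_T$ indexed by $a$, so that
\[
Z^T=\sum_{a\in T}\omega_a\pi_a^t/p_a.
\]
The $\pi_a$ are bounded as $\varepsilon\to0$. So vertices other than the $s_i$ and $t_i$ contribute $O(1)$. If $i\leq k$, the whole of the $i$th path lies in $T$. Then (\ref{eqpot}) shows that $\pi_{s_i}$ and $\pi_{t_i}$ tend to $-e_1+b_ie_{j(i)}$, and these vertices together contribute
\[
\frac{1}{\varepsilon q_i}\,(-e_1+\beta_ie_{j(i)})(-e_1+b_ie_{j(i)})^t+o(\varepsilon^{-1}),
\]
with error confined to row $1$ and, if $\beta_i\neq0$, row $j(i)$. If $i>k$ and $\beta_i\neq0$, then $t_i$ is isolated in $T$ and $\pi_{t_i}=\sqrt\varepsilon\,\beta_ie_{j(i)}$. It contributes
\[
\varepsilon^{-1/2}\,(q_i^{-1}+o(1))\,e_{j(i)}e_{j(i)}^t.
\]
Conjugate $Z^T$ by $\mathrm{diag}(-1,1,\ldots,1)$. Multiply by $\varepsilon$ each row which receives a contribution of the first kind. Multiply each other row $j$ by $\sqrt\varepsilon\,/\sum q_i^{-1}$, the sum being over $i>N$ with $j(i)=j$. The resulting matrix tends to $Z_k(\xi)$ of Definition~\ref{defgood}. As $\xi$ is good, the claim follows.

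{\bf Step 4: stability.} Fix a small $\varepsilon$. By Step 3 and Lemma~\ref{lemtree}(2), all leading principal minors of $-Df$ are positive at $N(N/2)^{\delta-1}$ equilibria. By Lemma~\ref{lemFF}, there is one vector $\mu\gg0$ such that $Df\,\mathrm{diag}(\mu)^{-1}$ has only negative eigenvalues at all of them. Replace each $\kappa_{ab}$ by $\kappa_{ab}\mu^{-y_a}$. The new vector field is $x\mapsto f(x/\mu)$. It has equilibria $\mu\circ x$, with Jacobian matrices $Df(x)\,\mathrm{diag}(\mu)^{-1}$. So all $N^\delta$ equilibria remain nondegenerate, and the chosen ones become stable.
\hfill
\end{proof}

\begin{remark}[Sharpness for independent linkage classes]
\label{remproduct}
In the CRN of a weighted tree, the complex $\emptyset$ takes part in no affine dependency among the complexes, because each column of $\Omega$ sums to zero. Replacing $\emptyset$ by a new species therefore gives an affinely isomorphic set of complexes. The system $g$ in the proof of Theorem~\ref{thmupper} is unchanged, and so is the number of nondegenerate equilibria. Taking unions of such networks on disjoint sets of species shows that the order $\prod_{\delta_i\geq2}c_i^{\delta_i}$ in Theorem~\ref{thmupper} is attained by reversible bimolecular CRNs.
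\end{remark}

\subsection{Two linkage classes: exponentially many equilibria}

When the linkage classes are not independent, conservation laws can take part in the feedback. We use them to iterate a unimodal map, a familiar way of doubling the number of solutions of an equation at each step.

\begin{thm}
\label{thmexp}
Let $k\geq1$. The reversible trimolecular CRN
\begin{equation}
\label{eqfast}
\begin{array}{ll}
\emptyset\rightleftharpoons\mathsf{X}_i+\mathsf{Z}_i & (0\leq i\leq k),\\[1mm]
\emptyset\rightleftharpoons\mathsf{U}_i+\mathsf{Z}_i+\mathsf{Z}_{i-1},\quad
\emptyset\rightleftharpoons\mathsf{V}_i+\mathsf{Z}_i+\mathsf{X}_{i-1} & (1\leq i\leq k),
\end{array}
\end{equation}
\begin{equation}
\label{eqslow}
\emptyset\rightleftharpoons\mathsf{X}_0,\qquad \mathsf{X}_k+\mathsf{X}_0\rightleftharpoons\mathsf{X}_k+2\mathsf{X}_0
\end{equation}
has $3k+5$ complexes, two linkage classes and deficiency one. For some rate constants it has at least $2^k$ nondegenerate equilibria on one positive stoichiometry class, of which at least $2^{k-1}$ are stable.
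\end{thm}

\begin{proof}
The $3k+1$ reaction vectors of (\ref{eqfast}) span a subspace $S_0$. Together with the unit vector $e$ of $\mathsf{X}_0$, they are linearly independent and span $S$. So $r=3k+2$ and $\delta=1$. Write concentrations in lower case, and define
\[
H_i=x_i-z_i+u_i+v_i+u_{i+1}-v_{i+1}\qquad(0\leq i\leq k),
\]
omitting terms whose index is out of range. Each $H_i$ vanishes on $S_0$. As there are $4k+2$ species, $S$ is the common kernel of $H_1,\ldots,H_k$. Also $H_0(e)=1$.

{\bf Step 1: a map with many oscillations.} The function $h(s)=1/(1+s+1/s)$ has a nondegenerate maximum $1/3$ at $s=1$. Set $\Phi_0(s)=s$, $m_1=1$, and $\Phi_i=h(\Phi_{i-1}/m_i)$. Suppose $\Phi_{i-1}=m_i$ has $2^{i-1}$ simple positive solutions. At each of them, $\Phi_i$ has a nondegenerate maximum with value $1/3$. So if we choose $m_{i+1}$ slightly below $1/3$, then $\Phi_i=m_{i+1}$ has $2^i$ simple positive solutions, half of them with $\Phi_i'<0$. This defines $m_1,\ldots,m_{k+1}$.

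{\bf Step 2: the equilibria.} Given $\varepsilon>0$, choose the rate constants in (\ref{eqfast}) so that all these reactions have zero net rate exactly at the points
\[
x_i=\varepsilon^i\alpha_i,\qquad z_i=\frac{\varepsilon^{i+1}}{\alpha_i},\qquad u_i=\frac{\varepsilon^i\alpha_i\alpha_{i-1}}{m_i},\qquad v_i=\frac{\varepsilon^i\alpha_im_i}{\alpha_{i-1}},
\]
for $\alpha=(\alpha_0,\ldots,\alpha_k)\gg0$. This is possible because the monomial of each complex in (\ref{eqfast}) is independent of $\alpha$ at these points. Given $\eta>0$, choose the rate constants in (\ref{eqslow}) so that these reactions produce $\mathsf{X}_0$ at total rate $\eta g$, where
\[
g=\varepsilon-m_{k+1}x_0+\varepsilon^{-k}x_kx_0(1-\varepsilon x_0).
\]
Consider the stoichiometry class $H_i=\varepsilon^i$ $(1\leq i\leq k)$. As functions of $\alpha$, and in $C^1$ on compact sets,
\[
\varepsilon^{-i}H_i\to\frac{\alpha_i}{h(\alpha_{i-1}/m_i)}\quad(i\geq1),\qquad H_0\to\alpha_0,\qquad g\to\alpha_0(\alpha_k-m_{k+1})
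\]
as $\varepsilon\to0$. In the limit, the equations of the class give $\alpha_i=\Phi_i(\alpha_0)$, and $g=0$ becomes $\Phi_k(\alpha_0)=m_{k+1}$.

Fix a small $\varepsilon$. We obtain $2^k$ equilibria on the class, independent of $\eta$. Near each of them, the points of the class at which (\ref{eqfast}) has zero net rate form a curve parameterised by $\alpha_0$. Let $\zeta\in S$ be its tangent vector at the equilibrium. Then $H_0(\zeta)>0$, and $\nabla g^t\zeta$ has the sign of $\Phi_k'$ at the limiting solution.

{\bf Step 3: nondegeneracy and stability.} At such an equilibrium the Jacobian matrix is $J_0+\eta\,e\nabla g^t$. Here
\[
J_0=-\sum_y\kappa_y\,yy^t\,\Delta^{-1},
\]
where the sum is over the nonzero complexes of (\ref{eqfast}), $\kappa_y$ is the rate constant of $\emptyset\to y$, and $\Delta$ is the diagonal matrix of concentrations. The map $J_0$ sends $S$ into $S_0$. On $S_0$ it is self-adjoint and negative definite for the inner product given by $\Delta^{-1}$. So $J_0|_S$ has $3k+1$ negative eigenvalues and a simple eigenvalue $0$, with right eigenvector $\zeta$ and left eigenvector $H_0$. For small $\eta$ the latter eigenvalue becomes
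\[
\eta\,\frac{\nabla g^t\zeta}{H_0(\zeta)}+O(\eta^2).
\]
So all $2^k$ equilibria are nondegenerate, and the $2^{k-1}$ with $\Phi_k'<0$ are stable.
\hfill
\end{proof}

\subsection{The classification}

Let $E_d(c,\delta,\ell)$ be the supremum of the number of nondegenerate equilibria on a positive stoichiometry class, over all rate constants and all CRNs with at most $c$ complexes, deficiency $\delta$, $\ell$ linkage classes and molecularity at most $d$. We allow $d=\infty$. Let $E^{\mathrm{st}}_d\leq E_d$ be the same supremum for stable equilibria of reversible CRNs.

\begin{thm}
\label{thmmain}
\begin{enumerate}[align=left,leftmargin=*]
\item[(a)] If $\delta=0$ or $\delta=\ell=1$, then $E_\infty(c,\delta,\ell)\leq1$.
\item[(b)] If $\delta\geq2$ and $c\geq20\delta$, then
\[
\Big(\frac{c}{20\delta}\Big)^{\delta}\leq E_2(c,\delta,1)\leq\Big(\frac{2\mathrm{e}c}{\delta}\Big)^{\delta},\qquad
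E_2^{\mathrm{st}}(c,\delta,1)\geq\Big(\frac{c}{40\delta}\Big)^{\delta},
\]
and $E_\infty(c,\delta,1)\leq\frac{\mathrm{e}^2+3}{4}2^{\binom{\delta}{2}}c^\delta$. Hence, for fixed $\delta$ and $2\leq d\leq\infty$, both $E_d(c,\delta,1)$ and $E_d^{\mathrm{st}}(c,\delta,1)$ have order exactly $c^\delta$.
\item[(c)] Let $\delta\geq1$, $\ell\geq2$ and $3\leq d<\infty$, and suppose $k=\lfloor(c+1-2\delta-2\ell)/3\rfloor\geq1$. Then
\[
2^{k-1}\leq E_d^{\mathrm{st}}(c,\delta,\ell)\leq E_d(c,\delta,\ell)\leq d^{\,c}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
(a) This is Lemma~\ref{lemknown}(3) together with Theorem~\ref{thmupper}(i).

(b) The upper bounds follow from Theorem~\ref{thmupper} and $\binom{c}{\delta}\leq(\mathrm{e}c/\delta)^\delta$. For the lower bounds, apply Theorem~\ref{thmlower} with $N=2\lfloor c/20\delta\rfloor\geq c/20\delta$. The resulting CRN has at most $10\delta N\leq c$ complexes.

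(c) On a stoichiometry class, the equilibria solve $r\leq c$ equations of degree at most $d$ in $r$ unknowns. B\'ezout's theorem gives the upper bound. For the lower bound, start with the CRN of Theorem~\ref{thmexp}. Add $\delta-1$ copies of $\emptyset\rightleftharpoons\mathsf{T}\rightleftharpoons2\mathsf{T}$ and $\ell-2$ copies of $\mathsf{T}\rightleftharpoons2\mathsf{T}$, each with its own new species and with all rate constants $1$. A copy of the first kind raises the deficiency by one and adds no linkage class. A copy of the second kind adds a linkage class and preserves the deficiency. Each copy adds two complexes and a decoupled equation, $\dot t=1-t^2$ or $\dot t=t-t^2$, with one positive equilibrium, which is stable. The total number of complexes is $3k+2\delta+2\ell-1\leq c$.
\hfill
\end{proof}

\section{Examples}
\label{secex}

The following two networks have the same number of complexes, and show how differently $\delta$ and $\ell$ act.

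\begin{example}[Deficiency two, one linkage class]
Take $\delta=2$ and $N=4$ in Theorem~\ref{thmlower}. The CRN is a tree of $64$ reversible bimolecular reactions, with $65$ complexes and $62$ species.

{\tt Report.} For some rate constants there are at least $16$ nondegenerate positive equilibria, at least $8$ of them stable. By Theorem~\ref{thmupper}, no CRN with $c=65$, $\delta=2$ and $\ell=1$ has $20{,}000$ nondegenerate equilibria on a class, whatever its molecularity.

{\tt Remark.} No species occurs on both sides of a reaction. So this CRN, like all those of Theorem~\ref{thmlower}, is simply reversible in the sense of \cite{banajipantea}.
\end{example}

\begin{example}[Deficiency one, two linkage classes]
Take $k=20$ in Theorem~\ref{thmexp}. This CRN also has $65$ complexes.

{\tt Report.} For some rate constants, one stoichiometry class contains at least $2^{20}$ nondegenerate equilibria, at least $2^{19}$ of them stable.

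{\tt Remark.} Each linkage class has deficiency zero, and deleting the last reversible reaction in (\ref{eqslow}) leaves a CRN of deficiency zero. So the only hypothesis of the deficiency one theorem which fails is independence of the linkage classes.
\end{example}

\section{Concluding remarks}
\label{secconc}

The hypotheses of the deficiency one theorem turn out to play different roles. With independent linkage classes, the deficiencies bound the degree of polynomial growth of the number of equilibria. A class of deficiency $\delta_i\geq2$ contributes exactly $\delta_i$ to this degree, and a class of deficiency at most one contributes nothing. Without independence, the deficiency gives no polynomial bound at all. Neither reversibility nor stability changes these growth rates.

Three gaps remain. First, for unbounded molecularity we have found the order in $c$ for each $\delta$, but not the dependence of the constant on $\delta$. Whether that constant can be taken singly exponential in $\delta$ is an instance of a long-standing problem about Khovanskii's fewnomial bound \cite{khovanskii}, which we have not solved. Second, Theorem~\ref{thmexp} uses trimolecular complexes. We do not know whether bimolecular CRNs with fixed $\delta$ and fixed $\ell\geq2$ obey a polynomial bound. Third, the constructions use widely separated rate constants, and say nothing about how many equilibria occur when the rate constants are confined to a realistic range.

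\appendix

\section{Two matrix lemmas}
\label{appmat}

\begin{lemma1}[Jacobi]
\label{lemjacobi}
Let $K$ be an invertible real matrix, let $W$ have full row rank, and let the columns of $B$ be a basis of $\ker W$. Then $\det(WKW^t)$ has the sign of $\det K\,\det(B^tK^{-1}B)$.
\end{lemma1}

\begin{proof}
Changing the basis of the row space of $W$, or of $\ker W$, multiplies these determinants by nonzero squares. So assume that $O=[W^t|B]$ is orthogonal. Jacobi's identity for complementary minors of $O^tKO$ and its inverse then reads $\det(WKW^t)=\det K\,\det(B^tK^{-1}B)$.
\hfill
\end{proof}

The second lemma is the theorem of Fisher and Fuller \cite{fisherfuller}. We include the proof because we need one scaling to work for several matrices at once.

\begin{lemma1}
\label{lemFF}
Let $M$ be a real $n\times n$ matrix such that the leading principal minors $\Delta_1,\ldots,\Delta_n$ of $-M$ are positive. For all sufficiently small $\eta>0$, the eigenvalues of $M\,\mathrm{diag}(1,\eta,\ldots,\eta^{n-1})$ are real and negative. In particular, one $\eta$ serves for any finite set of such matrices.
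\end{lemma1}

\begin{proof}
With $\Delta_0=1$, the characteristic polynomial of the product is
\[
\sum_{i=0}^n\eta^{i(i-1)/2}\,(\Delta_i+O(\eta))\,\lambda^{n-i}.
\]
Fix $j\in\{1,\ldots,n\}$, substitute $\lambda=\eta^{j-1}z$, and divide by the lowest power of $\eta$ which occurs. As $\eta\to0$, the result tends to $z^{n-j}(\Delta_{j-1}z+\Delta_j)$. So there is a real eigenvalue $-\eta^{j-1}(\Delta_j/\Delta_{j-1}+o(1))$. For small $\eta$ these $n$ eigenvalues are distinct and negative.
\hfill
\end{proof}

\begin{thebibliography}{99}

\bibitem{banajifeliu}
{\sc M. Banaji and E. Feliu}, {\em Positive equilibria in mass action networks: geometry and bounds}, arXiv:2409.06877.

\bibitem{banajipantea}
{\sc M. Banaji and C. Pantea}, {\em Some results on injectivity and multistationarity in chemical reaction networks}, SIAM J. Appl. Dyn. Syst., 15 (2016), pp.~807--869.

\bibitem{bihan}
{\sc F. Bihan}, {\em Polynomial systems with $\binom{n+k}{n}$ positive solutions}, arXiv:2612.02674.

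\bibitem{BRS}
{\sc F. Bihan, J.~M. Rojas, and F. Sottile}, {\em On the sharpness of fewnomial bound and the number of components of a fewnomial hypersurface}, arXiv:math/0701667.

\bibitem{bihansottile}
{\sc F. Bihan and F. Sottile}, {\em New fewnomial upper bounds from Gale dual polynomial systems}, Mosc. Math. J., 7 (2007), pp.~387--407.

\bibitem{boroscraciunyu}
{\sc B. Boros, G. Craciun, and P.~Y. Yu}, {\em Weakly reversible mass-action systems with infinitely many positive steady states}, SIAM J. Appl. Math., 80 (2020), pp.~1936--1946.

\bibitem{feinberg87}
{\sc M. Feinberg}, {\em Chemical reaction network structure and the stability of complex isothermal reactors I: The deficiency zero and deficiency one theorems}, Chem. Eng. Sci., 42 (1987), pp.~2229--2268.

\bibitem{feinberg95}
{\sc M. Feinberg}, {\em The existence and uniqueness of steady states for a class of chemical reaction networks}, Arch. Ration. Mech. Anal., 132 (1995), pp.~311--370.

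\bibitem{feinberghorn}
{\sc M. Feinberg and F. Horn}, {\em Chemical mechanism structure and the coincidence of the stoichiometric and kinetic subspaces}, Arch. Ration. Mech. Anal., 66 (1977), pp.~83--97.

\bibitem{feliuhelmer}
{\sc E. Feliu and M. Helmer}, {\em Multistationarity and bistability for fewnomial chemical reaction networks}, Bull. Math. Biol., 81 (2019), pp.~1089--1121.

\bibitem{FRW}
{\sc E. Feliu, A.~D. Rendall, and C. Wiuf}, {\em A proof of unlimited multistability for phosphorylation cycles}, Nonlinearity, 33 (2020), pp.~5629--5658.

\bibitem{fisherfuller}
{\sc M.~E. Fisher and A.~T. Fuller}, {\em On the stabilization of matrices and the convergence of linear iterative processes}, Proc. Cambridge Philos. Soc., 54 (1958), pp.~417--425.

\bibitem{hornjackson}
{\sc F. Horn and R. Jackson}, {\em General mass action kinetics}, Arch. Ration. Mech. Anal., 47 (1972), pp.~81--116.

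\bibitem{khovanskii}
{\sc A.~G. Khovanskii}, {\em Fewnomials}, Transl. Math. Monogr. 88, AMS, Providence, RI, 1991.

\bibitem{kushnirenko}
{\sc A.~G. Kushnirenko}, {\em Newton polytopes and the B\'ezout theorem}, Funct. Anal. Appl., 10 (1976), pp.~233--235.

\bibitem{wangsontag}
{\sc L. Wang and E.~D. Sontag}, {\em On the number of steady states in a multiple futile cycle}, J. Math. Biol., 57 (2008), pp.~29--52.

\bibitem{wangwang}
{\sc M. Wang and J. Wang}, {\em Positive roots of fewnomial systems: unified lower and upper bounds, and a sharp bivariate five-monomial bound}, arXiv:2612.11382.

\end{thebibliography}

\end{document}
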